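\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Rubber elasticity for randomly linked particles at high density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract.}
The statistical mechanics of rubber leads to a gas of repelling particles which are tied together by a quenched random network of harmonic springs, distributed according to the rule of Deam and Edwards. Replica and cavity calculations predict the shear modulus of this system and the law of its localization lengths. We prove both predictions in the limit of high density, which may be taken after the thermodynamic limit. The results hold in all dimensions $d\ge2$, for all link densities and for finite deformations. In particular, the elastic free energy is neo-Hookean, and its modulus is the cycle rank of the network.}

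\vspace{1mm}\noindent
{\footnotesize {\it 2020 Math.\ Subj.\ Class.:} 82D60, 82B44, 60K35, 60G55, 74B20}
\end{quote}

\section{Introduction}

A liquid turns into a rubber or a gel when sufficiently many permanent links are formed between its molecules. Its free energy then depends on the shape of the container as well as on the volume, and a positive fraction of the molecules become localized. The standard minimal model for this transition is the randomly linked particle model \cite{BWZ02,MGXZ09}, with partition function
\begin{equation}\label{eq:intro}
Z_G=\int\exp\Big(-\frac12\sum_{\{v,w\}\in G}|y_v-y_w|^2-\frac1\rho\sum_{v<w}U(y_v-y_w)\Big)\,\dd y .
\end{equation}
Here $G$ is the network of links, each of which stands for a Gaussian polymer chain. The potential $U$ models excluded volume, and $\rho$ is the particle density, the unit of length being the size of a link.

The classical theory of James and Guth \cite{JG43} drops $U$ and treats the remaining Gaussian model, which is called the phantom network. Flory \cite{Fl76} argued that its shear modulus is the number of independent cycles of $G$ per unit volume. Deam and Edwards \cite{DE76} kept the repulsion and specified the law of the network: if links are formed instantaneously in an equilibrated liquid, then $G$ appears with a weight proportional to $Z_G$ itself. Their approach was developed into the replica theory of vulcanization \cite{CGZ94,GCZ96}.

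For \eqref{eq:intro} with mean coordination number $\eta$, this theory makes the following predictions. Let $Q$ be the largest solution of $Q=1-e^{-\eta Q}$. The shear modulus per particle should be
\begin{equation}\label{eq:theta}
\theta=\eta Q-\tfrac12\eta Q^2-Q,
\end{equation}
see \cite{UMGZ06,MGXZ09}, where our $\eta$ is called $\eta^2$. Moreover, a fraction $Q$ of the particles should have Gaussian fluctuations with a finite random variance $R$, whose law solves
\begin{equation}\label{eq:cavity}
\frac1R\overset{d}{=}\sum_{i=1}^{\mathrm{Poi}(\eta)}\frac1{1+R_i}
\end{equation}
with independent copies $R_i$ of $R$, see \cite{MGMW05}. Near $\eta=1$, this is the distribution of localization lengths of Castillo, Goldbart and Zippelius \cite{CGZ94}.

These formulae come from a replica saddle point or from a cavity ansatz, and to our knowledge they have not been proved in any regime. At fixed density they are expected to receive corrections \cite{XGR07}. We show that they become exact as $\rho\to\infty$. No relation between the density and the volume is required, so the volume may be sent to infinity first, as in the theorem of Lebowitz and Penrose \cite{LP66} on the van der Waals theory.

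Rigorous work on the passage from Gibbs measures to nonlinear elasticity has concentrated on existence. Koteck\'y and Luckhaus \cite{KL14} construct the elastic free energy for gradient models on a lattice. Cicalese, Gloria and Ruf \cite{CGR20} do so for polymer networks on random graphs, and also treat the limit of zero temperature and the phantom model. Their graphs are assumed to be uniformly well connected, and steric effects enter through a volumetric energy attached to a reference tessellation. The limit is characterized by an asymptotic formula. In \eqref{eq:intro}, any two particles may interact, and the connectivity of the network has to be proved.

For networks built on a Poisson process, which is the case $W=0$ below, more is known about the geometry. The percolation threshold and the gel fraction at high density were identified in \cite{Pe93,BJR07b}. For links of bounded length, Faggionato and Hartarsky \cite{FH25} show that the effective conductivity is positive in the supercritical phase, and quantitative homogenization for Poisson point clouds is developed in \cite{AV23}. These works do not compute the conductivity, and they do not involve the repulsion.

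The paper is organised as follows. Section \ref{sec:results} contains the results, and Section \ref{sec:outline} reduces the first two of them to two propositions. In Section \ref{sec:local} we determine the local structure of the network. The two propositions are proved in Sections \ref{sec:stiff} and \ref{sec:screen}, and localization lengths are treated in Section \ref{sec:loc}.

\section{Results}\label{sec:results}

Fix $d\ge2$ and $\eta>0$, and let $\varphi$ be the standard Gaussian density on $\R^d$. We write $U=\eta\varphi+W$ and $\nu=\int U$, and assume:\\[2mm]
(A1): $W$ is even and continuous, and $0\le W(x)\le Ce^{-c|x|}$ for some $C,c>0$.\\[1mm]
(A2): The Fourier transform of $W$ is nonnegative.

\begin{remark}
Averaging over the links produces an attraction $-\eta\varphi$, and (A1), (A2) say that the repulsion outweighs it. They hold for $U=\nu\varphi$ with any $\nu\ge\eta$. They also allow $W$ to be an arbitrarily strong and narrow Gaussian, in place of the regularized delta function of \cite{MGXZ09}.
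\end{remark}

We impose deformations through periodic boundary conditions. Let $L$ be a power of two, which is convenient for subdivisions, and put $V=L^d$. A \emph{network} $G$ consists of particles $1,\dots,N$ and a finite multiset of links $e=(v,w,n)$, where $v<w$ and $n\in\Z^d$ selects the periodic image of $w$ to which $v$ is tied. We write $m_e$ for the multiplicity of $e$, $M$ for the number of links and $K$ for the number of connected components.

For a matrix $A$ with $\det A>0$, let
\[
U_A=\sum_{n\in\Z^d}U(\cdot+LAn),\qquad H_A(y)=\frac1\rho\sum_{v<w}U_A(y_v-y_w),
\]
and
\[
Z_{G,A}=\int e^{-H_A(y)}\prod_{(v,w,n)\in G}\varphi(y_w-y_v+LAn)\,\dd y .
\]
The integral is over $(\R^d)^N$ modulo translations of the individual components by $LA\Z^d$. The corresponding Gibbs measure is $\mathbf P_{G,A}$. Omitting the factor $e^{-H_A}$ defines the phantom quantities $Z^0_{G,A}$ and $\mathbf P^0_{G,A}$.

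The network and the positions $x\in[0,L)^{dN}$ at the moment of linking have the joint law
\begin{equation}\label{eq:DE}
\PP(\dd x,G)\ \propto\ \frac{(\rho e^{\nu-\eta})^N}{N!}\,e^{-H_I(x)}\prod_e\frac{(\eta\varphi(\xi_e)/\rho)^{m_e}}{m_e!}\,\dd x,
\end{equation}
where the product is over all possible links and $\xi_e=x_w-x_v+Ln$ is the \emph{link vector}. The activity is chosen so that the density is asymptotic to $\rho$. Suppose we integrate over $x$ and identify networks that differ by a change of images $n\mapsto n+k_w-k_v$. Then $e^{-H_I}\prod\varphi(\xi_e)^{m_e}$ is replaced by $Z_{G,I}$, so \eqref{eq:DE} is the grand canonical Deam--Edwards distribution.

Unless stated otherwise, all limits are taken as $\min(\rho,L)\to\infty$. We put $\kappa=1-Q-\frac\eta2(1-Q)^2$, so that $\theta=\eta/2-1+\kappa$.

\begin{thrm}[Elastic free energy]\label{thm:free}
Assume (A1) and (A2). For every $A$ with $\det A>0$,
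\[
-\frac1{\rho V}\log\frac{Z_{G,A}}{Z_{G,I}}\longrightarrow
\frac\theta2\big(\tr AA^T-d\big)-\kappa\log\det A+\frac\nu2\Big(\frac1{\det A}-1\Big)
\]
in probability. Moreover, $K/\rho V\to\kappa$ and $(M-N+K)/\rho V\to\theta$ in probability.
\end{thrm}

Thus the modulus is given both by the replica formula \eqref{eq:theta} and by Flory's cycle rank $M-N+K$. The logarithmic term is the translational entropy of the finite clusters.

\begin{cor}
For $\det A=1$, the limit in Theorem \ref{thm:free} is positive if and only if $\eta>1$ and $A$ is not a rotation. As $\eta\downarrow1$, we have $\theta\sim\frac23(\eta-1)^3$.
\end{cor}

\begin{proof}
We have $\tr AA^T\ge d$, with equality only for rotations. For $\eta\le1$ we have $Q=\theta=0$. For $\eta>1$, differentiation gives $\dd\theta/\dd\eta=Q^2/2>0$, and $Q\sim2(\eta-1)$ as $\eta\downarrow1$.
\end{proof}

The next result justifies the phantom approximation. We write $\cH$ for relative entropy.

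\begin{thrm}[Screening of the excluded volume]\label{thm:screen}
Assume (A1) and (A2). For every $A$ with $\det A>0$, we have $\cH(\mathbf P_{G,A}|\mathbf P^0_{G,A})/\rho V\to0$ in probability.
\end{thrm}

Let $T$ be a Galton--Watson tree with root $o$ and $\mathrm{Poi}(\eta)$ offspring, and let $R$ be its effective resistance from $o$ to infinity. Then $R$ satisfies \eqref{eq:cavity} and is finite with probability $Q$, see \cite{GK84}. Let $R_G(v,w)\in[0,\infty]$ be the effective resistance in $G$. Given $(x,G)$, choose a particle $v$ uniformly, and then choose $w$ uniformly among the particles for which $x_w$ lies in the same unit cube of the integer grid as $x_v$.

\begin{thrm}[Localization lengths]\label{thm:loc}
Assume (A1) and (A2), and let $\det A>0$. Then $R_G(v,w)$ converges in distribution on $[0,\infty]$ to the sum of two independent copies of $R$. On the event that $v$ and $w$ are connected, the bounded Lipschitz distance between the law of $y_v-y_w$ under $\mathbf P_{G,A}$ and a Gaussian law with covariance $R_G(v,w)I$ tends to zero in probability.
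\end{thrm}

The first assertion is a spatial counterpart of a theorem of Grimmett and Kesten \cite{GK84} for the complete graph.

We close this section with what the results do not cover. The matrix $A$ is fixed before $\rho$ is taken large. For $\eta>1$ we thus obtain an extensive cost for each fixed shear at all sufficiently large finite densities, but no statement on the derivatives at $A=I$ for fixed $\rho$. Theorem \ref{thm:loc} concerns particles that were prepared at bounded distance, so it does not assert long range positional order. Finally, the model contains no entanglements.

\section{Outline of the proof}\label{sec:outline}

We use \eqref{eq:DE} in two ways. First we fix $x$. The multiplicities $m_e$ are then independent Poisson variables with means $\eta\varphi(\xi_e)/\rho$. Summing over them gives the factor $\exp(\frac\eta\rho\sum_e\varphi(\xi_e))$. Hence $x$ is a Gibbs point process on the torus with activity $\rho e^{\nu-\eta}$, whose pair potential is the periodization of $W/\rho$. This resummation is already part of \cite{DE76}. In the reverse direction it writes a pair attraction as a mixture of Gaussian measures, as in \cite{MV20}.

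Next we fix $G$ as well. For a function $u$ on the particles, let $(\nabla u)_e=u_w-u_v$ and $\Delta=\nabla^*\nabla$. Let $\Pi$ be the orthogonal projection onto $\ker\nabla^*$. These operators act on vector valued functions coordinatewise, and sums over links count multiplicities. Put
\[
S=\sum_{e\in G}(\Pi\xi)_e\otimes(\Pi\xi)_e .
\]
If $y=Ax+u$, the links have the vectors $A\xi+\nabla u$. Completing the square gives
\begin{equation}\label{eq:phantom}
-\log\frac{Z^0_{G,A}}{Z^0_{G,I}}=\frac12\tr(ASA^T-S)-K\log\det A .
\end{equation}
Under $\mathbf P^0_{G,A}$, the averages of $u$ over the components are independent and uniform on $\R^d/LA\Z^d$. The remaining part of $u$ is independent of them and Gaussian. Its coordinates are independent with covariance $\Delta^{-1}$ on $(\ker\Delta)^\perp$, and $A\xi+\nabla u$ has mean $A\Pi\xi$.

We write ``whp'' for ``with probability tending to one'', and $o(1)$ for terms tending to zero in probability.

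\begin{prop}\label{prop:stiff}
We have $S/\rho V\to\theta I$ in probability. The largest component of $G$ has at least $(Q-o(1))\rho V$ particles.
\end{prop}

\begin{prop}\label{prop:screen}
Both $(\rho V)^{-1}\min H_A$ and $-(\rho V)^{-1}\log\mathbf E^0_{G,A}[e^{-H_A}]$ converge in probability to $\nu/(2\det A)$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:free} and \ref{thm:screen}]
We have $Z_{G,A}=Z^0_{G,A}\mathbf E^0_{G,A}[e^{-H_A}]$. Theorem \ref{thm:free} therefore follows from \eqref{eq:phantom}, the two propositions and Lemma \ref{lem:spec} a) below. Theorem \ref{thm:screen} follows from
\[
0\le\cH(\mathbf P_{G,A}|\mathbf P^0_{G,A})\le-\min H_A-\log\mathbf E^0_{G,A}[e^{-H_A}].\qedhere
\]
\end{proof}

For large $\rho$ the network looks locally like the tree $T$ with independent Gaussian link vectors. This suggests that $S$ is close to $(\tr\Pi)I=(M-N+K)I$, but it only proves the upper bound. Indeed, cutting the network along a few hyperplanes makes $S$ vanish without changing its local statistics. The main task is to exclude such cracks, uniformly in the volume. For this we compare the liquid with an ideal gas at a cost that is independent of $\rho$, and combine a Peierls argument with a test flow that is almost free of divergence. Once $S$ is known, the phantom measure can be approximated in entropy by a local Gaussian field, for which the repulsion obeys a law of large numbers.

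Some notation will be used throughout. The periodic extension of $(x,G)$ to $\R^d$ is called $\tilde G$; its law is translation invariant. For a cube $D$ of side less than $L$, let $G_D$ be the part of $\tilde G$ induced by the particles in $D$. We denote by $\PP_0$ the law \eqref{eq:DE} for $W=0$, under which $x$ is a Poisson process of intensity $\rho$. Under $\PP_0$ the law of $G_D$ does not depend on $L$, and cubes which are disjoint modulo $L$ are independent.

Each particle also receives two independent standard Gaussian vectors $\zeta_v,\zeta_v'$ as marks. The tree $T$ is equipped with such marks and with independent standard Gaussian link vectors. Its law is $\mathsf P$, and $Q_k=\mathsf P(|T|\ge k)$ decreases to $Q$.

\section{Local structure of the network}\label{sec:local}

\begin{prop}\label{prop:compare}
There are $C,c>0$, depending only on $d$ and $W$, with the following property. Let $\rho\ge1$, let $B$ be a union of unit cubes of the torus, and let $E$ be an event determined by the particles in $B$, their marks and the links between them. Then
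\[
\PP(E)\le e^{C|B|}\,\PP_0(E)^c .
\]
\end{prop}

The first step of the proof uses Stein's method in the manner of \cite{Ch07}. The second is a variant of the argument in \cite{AMS94}.

\begin{proof}
We work on the torus and write $W$ for the periodized potential. Let $\bar W=\nu-\eta$ be its integral, and put
\[
\omega=\sum_v\delta_{x_v},\quad \Phi=\rho^{-1}W*\omega-\bar W,\quad r=e^{-\Phi}-1,\quad \sigma=\omega-\rho(1+r)\,\dd x .
\]
By (A1) we have $-1<r\le e^{\bar W}$. The conditional intensity of $\omega$ is $\rho(1+r)$. With $\mathrm D_xh=h(\omega+\delta_x)-h(\omega)$, the Georgii--Nguyen--Zessin formula \cite{NZ79} says that for bounded $h=h(x,\omega)$,
\begin{equation}\label{eq:GNZ}
\EE\int h\,\dd\sigma=\rho\,\EE\int(1+r(x))\,\mathrm D_xh(x)\,\dd x .
\end{equation}

\emph{Step 1.} Let $\chi=e^{-\varepsilon\dist(\cdot,B)}$. The convolution by $W$ is a positive operator on $L^2$ by (A2). Conjugating it with $\chi$ changes it in norm by at most $\int W(x)(e^{\varepsilon|x|}-1)\,\dd x$. We can thus fix $\varepsilon>0$ such that
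\[
\langle\chi^2r,W*r\rangle\ge-\tfrac12e^{-\bar W}\|\chi r\|^2 .
\]
Note that $\|\chi\|^2\le C|B|$. We test the identity $\Phi=\rho^{-1}W*\sigma+W*r$ against $-\chi^2r$ and use $-r\Phi\ge e^{-\bar W}r^2$. This gives
\[
F:=\rho\|\chi r\|^2\le-2e^{\bar W}\int g\,\dd\sigma,\qquad\text{where } g=W*(\chi^2r).
\]
The function $\bar g=W*(\chi^2(|r|+\rho^{-1}))$ is uniformly bounded, dominates $|g|$, and satisfies $\rho\|\bar g\|^2\le C(F+\|\chi\|^2)$. From $|\mathrm D_xr(x')|\le CW(x-x')/\rho$ we get
\[
|\mathrm D_xF|\le C\bar g(x),\qquad|\mathrm D_xg(x)|\le C\rho^{-1}(W*\chi^2)(x).
\]
For $0<a\le1$, formula \eqref{eq:GNZ} with $h=e^{aF}g$ now yields
\[
\EE[Fe^{aF}]\le C\,\EE\big[e^{aF}(a\rho\|\bar g\|^2+\|\chi\|^2)\big]\le C_1\EE\big[e^{aF}(aF+\|\chi\|^2)\big]
\]
with $C_1\ge1$. All terms are finite since $F$ is bounded. For $a=1/(2C_1)$, convexity of the logarithmic moment generating function gives
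\begin{equation}\label{eq:expmom}
\log\EE[e^{aF}]\le a\,\EE[Fe^{aF}]/\EE[e^{aF}]\le\|\chi\|^2\le C|B| .
\end{equation}

\emph{Step 2.} Let $f>0$ be the density of the restriction $\omega_B$ under $\PP$ with respect to its law under $\PP_0$. It grows at most exponentially in $\omega(B)$. For $x\in B$ we have
\[
f(\omega_B+\delta_x)/f(\omega_B)=1+\bar r(x),\qquad\text{where }\bar r(x)=\EE[r(x)|\omega_B].
\]
By \eqref{eq:expmom} and Jensen's inequality, $J=a\rho\int_B\bar r^2$ satisfies $\EE[e^J]\le e^{C|B|}$.

The modified logarithmic Sobolev inequality for Poisson processes \cite{Wu00} states that for $h>0$,
\[
\EE_0[h\log h]-\EE_0[h]\log\EE_0[h]\le\rho\,\EE_0\int\frac{(\mathrm D_xh)^2}{h}\,\dd x .
\]
We apply it to $h=f^{1+s}$ with $0<s\le1$, and let $\mathbb Q$ be the probability measure proportional to $h\PP_0$. Since $\bar r$ is bounded, $|\mathrm D_xh|\le Ch|\bar r(x)|$ on $B$. Together with the entropy inequality, we obtain
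\[
\cH(\mathbb Q|\PP_0)\le C_2\EE_{\mathbb Q}[J]\le C_2\big(\cH(\mathbb Q|f\PP_0)+C|B|\big)
\]
with $C_2\ge1$. Put $m=\EE_{\mathbb Q}[\log f]$ and $l=\log\EE_0[h]\ge0$. Then $\cH(\mathbb Q|f\PP_0)=sm-l\ge0$, and therefore $\cH(\mathbb Q|\PP_0)=(1+s)m-l\ge m$. It follows that $m\le C_2(sm+C|B|)$. For $s=1/(2C_2)$ we conclude that $l\le sm\le C|B|$.

Given $\omega_B$, the marks and links in $B$ have the same law under $\PP$ and $\PP_0$. Hence $\PP(E)=\EE_0[f1_E]$, and H\"older's inequality finishes the proof.
\end{proof}

Consider the ball of some fixed radius around $v$ in the graph $G$, together with its link vectors and marks. Let $Y(v)$ be one plus the number of its links plus the sum of the norms of its link vectors and marks. A \emph{local functional} is a measurable function $F(v)$ of this ball which is bounded by a polynomial in $Y(v)$.

\begin{lemma}\label{lem:LLN}
For every local functional $F$ and every fixed cube $\Lambda$,
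\[
\frac1\rho\sum_{x_v\in\Lambda}F(v)\to|\Lambda|\,\mathsf E[F(o)]\qquad\text{and}\qquad\frac1{\rho V}\sum_vF(v)\to\mathsf E[F(o)]
\]
in $L^p(\PP)$ for all $p<\infty$.
\end{lemma}

\begin{proof}
The second claim follows from the first by stationarity.

All moments of $\rho^{-1}\sum_{x_v\in\Lambda}Y(v)^k$ are bounded uniformly in $\rho$ and $L$. To see this, bound them by sums over embedded multigraphs of bounded size, each component of which contains a root in $\Lambda$. The correlation functions of $x$ are bounded by powers of $\rho e^{\nu-\eta}$. Hence each vertex contributes at most $C\rho$, each link contributes $\eta\varphi(\xi_e)/\rho$ times a polynomial in $|\xi_e|$, and each component contributes at least one normalizing factor $\rho^{-1}$. Integration along a spanning forest gives the bound. It therefore suffices to prove convergence in probability.

Let $D\supset\Lambda$ be a large cube, and let $F_D(v)$ be the functional evaluated in $G_D$. It equals $F(v)$ if $Y(v)<\dist(\Lambda,\partial D)$. By the moment bound, replacing $F$ by $F_D$ causes an error in $L^1$ of at most $C/\dist(\Lambda,\partial D)$.

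Under $\PP_0$, the neighbours of a point added at $x$ form a Poisson process whose intensity tends to $\eta\varphi(\cdot-x)$. Additional links among boundedly many explored points have probability $O(1/\rho)$. The balls around two added points thus converge in total variation to the balls of two independent copies of $T$, viewed as branching random walks killed outside $D$. By the Mecke formula, the mean of $\rho^{-1}\sum_{x_v\in\Lambda}F_D(v)$ converges to the corresponding integral over $\Lambda$, and its variance tends to zero. Proposition \ref{prop:compare} transfers this convergence in probability to $\PP$. Finally let $D\uparrow\R^d$.
\end{proof}

In the following, sums over $\lambda>0$ run over the nonzero eigenvalues of $\Delta$.

\begin{lemma}\label{lem:spec}
a) In probability, $N/\rho V\to1$, $M/\rho V\to\eta/2$ and $K/\rho V\to\kappa$.\\[1mm]
b) At most $N\sqrt{2t}$ eigenvalues of $\Delta$ lie in $(0,t]$.\\[1mm]
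c) There is a finite measure $\mu$ on $(0,\infty)$, with an exponential moment and with $\mu((0,t])\le\sqrt{2t}$, such that $(\rho V)^{-1}\sum_{\lambda>0}f(\lambda)\to\int f\,\dd\mu$ in probability. This holds for all continuous $f$ of at most logarithmic growth at $0$ and polynomial growth at $\infty$.\\[1mm]
d) For every $\delta>0$ there are a polynomial $\tilde p$ and numbers $\theta_1,\theta_2$ within $\delta$ of $\theta$ such that $j=\xi-\nabla\tilde p(\Delta)\nabla^*\xi$ satisfies
\[
\frac12\mathsf E\sum_{e\ni o}j_e\otimes j_e=\theta_1I,\qquad
\frac12\mathsf E\sum_{e\ni o}j_e\otimes\xi_e=\theta_2I,\qquad
\mathsf E|\nabla^*j(o)|^2\le\delta,
\]
and $\mathsf E\big[1_{\{|T|<k\}}\sum_{e\ni o}|j_e|^2\big]\le2k^2\delta$ for all $k$.
\end{lemma}

\begin{proof}
For a), write $K$ as the sum over $v$ of the inverse size of the component of $v$. Up to an error $N/k$ this is a sum of local functionals, so $K/\rho V\to\mathsf E[1/|T|]$. Conditioned to be finite, $T$ is a Poisson tree with mean offspring $\eta'=\eta(1-Q)\le1$. The expected inverse size of such a tree is $1-\eta'/2$. This gives the limit $\kappa$. The other two limits are immediate from Lemma \ref{lem:LLN}.

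For b), consider a component with $n$ particles. A tour around a spanning tree pulls functions back to a path with $2n-1$ vertices. This does not decrease their norm and at most doubles their Dirichlet energy. By the min-max principle, the $i$-th nonzero eigenvalue of the component is at least $2\sin^2(\pi i/4n)\ge i^2/2n^2$. Now sum over the components.

For c), note that $\tr\Delta^k$ is a sum of local functionals. It is at most $\sum_v(2\deg v)^k$, since $\Delta\le2\deg$. The moments of the empirical spectral measure thus converge to those of a measure with an exponential moment, and weak convergence follows. Let $\mu$ be the restriction of the limit to $(0,\infty)$. Part b) gives uniform integrability at $0$, as in \cite{Ly05}.

For d), let $p(t)=1-t\tilde p(t)$, so that $j=p(\nabla\nabla^*)\xi$. Let $g$ be a polynomial and let $\xi^1,\dots,\xi^d$ be the coordinates of $\xi$. Both $\langle\xi^a,g(\nabla\nabla^*)\xi^b\rangle$ and $\delta_{ab}\tr g(\nabla\nabla^*)$ are sums of local functionals. These have the same expectation on $T$, where the link vectors are independent standard Gaussians. Since
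\[
\tr g(\nabla\nabla^*)=(M-N+K)g(0)+\sum_{\lambda>0}g(\lambda),
\]
this expectation equals $\delta_{ab}(\theta g(0)+\int g\,\dd\mu)$. Taking $g=p^2$, $p$ and $tp^2$, we find
\[
\theta_1=\theta+\int p^2\,\dd\mu,\qquad\theta_2=\theta+\int p\,\dd\mu,\qquad\mathsf E|\nabla^*j(o)|^2=d\int tp^2\,\dd\mu .
\]
Because of the exponential moment, polynomials are dense in $L^2(\delta_0+(1+t)\mu)$. So $\int(1+t)p^2\,\dd\mu$ can be made arbitrarily small subject to $p(0)=1$.

Finally, on a component which is a tree, $|j_e|$ is at most the sum of $|\nabla^*j|$ over that component. The sum of $|j_e|^2$ over all tree components with fewer than $k$ particles is therefore at most $k^2\|\nabla^*j\|^2$. Lemma \ref{lem:LLN} turns this into the last claim.
\end{proof}

\section{Proof of Proposition \ref{prop:stiff}}\label{sec:stiff}

Let $j$ be as in Lemma \ref{lem:spec} d). Since $j-\Pi\xi$ is a gradient,
\begin{equation}\label{eq:gram}
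S+\sum_e(j-\Pi\xi)_e\otimes(j-\Pi\xi)_e=\sum_ej_e\otimes j_e=(\theta_1I+o(1))\rho V .
\end{equation}
Both matrices on the left are positive semidefinite, and $\delta$ is arbitrary. This proves the proposition for $\eta\le1$. From now on let $\eta>1$. By \eqref{eq:gram}, the claim on $S$ follows once its diagonal entries are shown to be at least $(\theta-o(1))\rho V$. We treat $S_{11}$, the argument for the others being the same.

For a cube $D$, let $\cC_D$ be the largest component of $G_D$, with ties broken in a translation covariant way. Let $\cE_D(h)=\sum_{e\in G_D}(\nabla h)_e^2$. We denote by $Q_D$ the survival probability of the branching random walk $T$, started at a uniform point of $D$ and killed outside $D$.

\begin{lemma}\label{lem:giant}
We have $Q_D\to Q$ as the side of $D$ tends to infinity. For every fixed cube $D$ of the integer grid and every $\varepsilon>0$, there is $C_{D,\varepsilon}$ such that the following holds whp, under both $\PP_0$ and $\PP$.
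\begin{enumerate}
\item The size of $\cC_D$ is within $\varepsilon\rho$ of $Q_D|D|\rho$, and all other components of $G_D$ have fewer than $\varepsilon\rho$ particles.
\item For every real function $h$, there is an interval of length $C_{D,\varepsilon}(\cE_D(h)/\rho)^{1/2}$ which contains $h(v)$ for all but $\varepsilon\rho$ particles $v\in\cC_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:compare} we only need to consider $\PP_0$. Then $G_D$ is an inhomogeneous random graph in the sense of \cite{BJR07}, with the continuous and strictly positive kernel $\eta\varphi(x-x')$ on $D$. We use Theorems 3.1, 3.6 and 3.9 of that paper. The first two give (1), and show that $Q_D>0$ when the kernel has norm greater than one on $L^2(D)$. The third states that for every $\varepsilon'>0$ there is $\delta>0$ such that, whp, the deletion of any $\delta\rho$ links leaves a component with at least $(Q_D|D|-\varepsilon')\rho$ particles.

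Taking $\varepsilon'$ small, we see that whp no two disjoint subsets of $\cC_D$ with at least $\varepsilon\rho/2$ elements each can be separated by deleting $\delta\rho$ links. Apply this to the particles with the $\lceil\varepsilon\rho/2\rceil$ largest and the $\lceil\varepsilon\rho/2\rceil$ smallest values of $h$. Every level in the interval between these two groups is crossed by more than $\delta\rho$ links. The length of that interval is thus at most $(\delta\rho)^{-1}\sum_{e\in G_D}|(\nabla h)_e|$. As $G_D$ has $O(\rho)$ links whp, the Cauchy--Schwarz inequality gives (2).

The norm of the kernel is at least $\eta|D|^{-1}\int_D\int_D\varphi(x-x')\,\dd x\,\dd x'$, so $Q_D>0$ for large $D$. Since $\varphi$ is bounded below on bounded sets, every individual of $T$ then has a fixed positive chance of starting an infinite line of descent that stays in a bounded set. On survival the generation sizes tend to infinity, so such a line exists almost surely. This implies $Q_D\to Q$.
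\end{proof}

Fix a power of two $\ell$ such that $Q_D>0$ for cubes of side $\ell$. We tile $\R^d$ by such cubes, call them \emph{cells}, and identify them with their centres $z$. Let $z^+$ be the concentric cube of side $3\ell$. For a function $h$, let $m_z$ be its lower median on $\cC_z$.

We call $z$ \emph{good} if the sets $\cC_{z'}$ of all cells $z'\subset z^+$ are nonempty and lie in one component of $G_{z^+}$, and if for all these $z'$ and all $h$,
\begin{equation}\label{eq:good}
|m_z-m_{z'}|\le C_0a_z,\qquad\text{where }a_z=(\cE_{z^+}(h)/\rho)^{1/2}.
\end{equation}
The interval in Lemma \ref{lem:giant} (2) contains the median of $h$ on every subset of $\cC_D$ with more than $2\varepsilon\rho$ elements. We can therefore fix $C_0$ such that a given cell is good whp under $\PP_0$ and $\PP$.

Estimate \eqref{eq:good} has the right form but a poor constant. The next lemma recovers the sharp constant on a larger scale by testing against a flow, as is customary in homogenization. We write $\partial m_z=m_{z+\ell e_1}-m_z$.

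\begin{lemma}\label{lem:block}
Let $\gamma\in C_c^\infty((0,1)^d)$ with $0\le\gamma\le1$, and let $\varepsilon>0$. Let $b$ be a sufficiently large power of two, $B=[0,b)^d$ and $\chi=\gamma^2(\cdot/b)$. Then whp, for all functions $h$ on $G_B$,
\[
I_B:=\ell^{d-1}\sum_z\chi(z)\,\partial m_z\le(\theta^{-1/2}+\varepsilon)\big(b^d\cE_B(h)/\rho\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
All events used below hold whp and do not depend on $h$. We choose parameters in the order $\tau,\varepsilon_1,(\ell',k),b,\delta$.

\emph{Step 1: truncation.} We may assume that all cells in $B$ are good. The case $\cE_B(h)=0$ is then trivial. Otherwise we normalize $h$ so that $\cE_B(h)=\rho b^d$ and $\sum m_z=0$, where the sum is over the cells with $z^+\subset B$. By \eqref{eq:good} and the discrete Poincar\'e inequality, $\sum m_z^2\le Cb^{d+2}$.

Now truncate $h$ at $\pm\tau b$. This does not increase the energy, and it truncates the medians. Summation by parts shows that $I_B$ changes by at most $Cb^{-1}\sum m_z^2/(\tau b)\le Cb^d/\tau$. We fix $\tau$ such that this is at most $\varepsilon b^d/2$.

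It remains to show $I_B\le(\theta^{-1/2}+\varepsilon/2)b^d$ when $|h|\le\tau b$ and $\cE_B(h)\le\rho b^d$. Implicit constants may now depend on $\gamma$ and $\tau$, but not on the later parameters. Another summation by parts gives
\begin{equation}\label{eq:parts}
I_B=-\ell^d\sum_zm_z\,\partial_1\chi(z)+O(b^{d-1}).
\end{equation}

\emph{Step 2: the test flow.} Let $j$ be the first coordinate of the field in Lemma \ref{lem:spec} d), with $\delta\le1$, and define the local functionals
\[
\Theta(v)=\frac12\sum_{e\ni v}j_e\xi_e,\qquad\bar\jmath(v)=\sum_{e\ni v}(1+|\xi_e|^2)|j_e| .
\]
By Lemma \ref{lem:LLN}, whp
\[
\frac12\sum_{x_v\in B}\sum_{e\ni v}j_e^2\le(\theta+2\delta)\rho b^d,\qquad\sum_{x_v\in B}|\nabla^*j(v)|^2\le2\delta\rho b^d .
\]
The first bound, H\"older's inequality and Lemma \ref{lem:LLN} show that whp, for all sets $X$ of particles in $B$,
\begin{equation}\label{eq:holder}
\sum_{v\in X}\bar\jmath(v)\le C\rho b^d\big(|X|/\rho b^d\big)^{1/4}.
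\end{equation}
For a link $e$ of $\tilde G$ between $v$ and $w$, put $J_e=\gamma(x_v/b)\gamma(x_w/b)j_e$. This flow is supported on $G_B$, and
\begin{equation}\label{eq:CS}
\langle J,\nabla h\rangle\le(\theta+2\delta)^{1/2}\rho b^d .
\end{equation}
Let $z(v)$ be the cell of $v$. Taylor's formula gives
\[
\nabla^*J(v)=\chi(x_v)\nabla^*j(v)-\Theta(v)\cdot\operatorname{grad}\chi(z(v))+O(b^{-2}\bar\jmath(v)),
\]
and hence
\begin{equation}\label{eq:pairing}
\langle J,\nabla h\rangle=-\sum_vh(v)\,\Theta(v)\cdot\operatorname{grad}\chi(z(v))+O(b\sqrt\delta+b^{-1})\rho b^d .
\end{equation}

\emph{Step 3: passing to medians.} Replacing $h(v)$ by $m_{z(v)}$ in \eqref{eq:pairing} causes an error of at most
\begin{equation}\label{eq:error}
Cb^{-1}\sum_{x_v\in B}|h(v)-m_{z(v)}|\,|\Theta(v)| .
\end{equation}
Given $\varepsilon_1>0$, choose $k$ and a power of two $\ell'\ge\ell$ such that $Q_k-Q_D\le\varepsilon_1$ for cubes $D$ of side $\ell'$. Divide $B$ into such cubes. At most a fraction $\varepsilon_1$ of them have $\cE_D(h)>\rho|D|/\varepsilon_1$, and whp each cube contains at most $2\rho|D|$ particles. In every other cube, Lemma \ref{lem:giant} shows that all but $\varepsilon_1\rho$ particles of $\cC_D$ satisfy $|h(v)-m_{z(v)}|\le C'$, where $C'\ge1$ depends on $\varepsilon_1$ and $\ell'$. Here we used that whp $\cC_D$ contains $\cC_z$ for all cells $z\subset D$.

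By \eqref{eq:holder}, these particles contribute $O(C'/b)\rho b^d$ to \eqref{eq:error}. The particles whose component in $G$ has fewer than $k$ elements contribute $O(k\sqrt\delta)\rho b^d$, by Lemma \ref{lem:LLN} and the last bound of Lemma \ref{lem:spec} d). There are $O(\varepsilon_1)\rho b^d$ remaining particles, and by \eqref{eq:holder} they contribute $O(\varepsilon_1^{1/4})\rho b^d$.

Finally, whp every cell $z\subset B$ satisfies $\sum_{x_v\in z}\Theta(v)=\rho\ell^d(\theta e_1+O(\delta))$. Combining this with \eqref{eq:parts} and \eqref{eq:pairing}, we get
\[
\langle J,\nabla h\rangle=\theta\rho I_B+O\big(\varepsilon_1^{1/4}+C'/b+(b+k)\sqrt\delta\big)\rho b^d .
\]
The claim follows from \eqref{eq:CS} by taking $\varepsilon_1$ small, then $b$ large, and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stiff}]
Among any $n$ cells of the torus there are at least $n/5^d$ whose enlargements $z^+$ are disjoint. By Proposition \ref{prop:compare} and independence under $\PP_0$, the probability that all $n$ are bad is at most $\beta^n$, where $\beta\to0$. Consider the nearest neighbour clusters $\cB$ of bad cells. There are at most $C^n$ connected sets of $n$ cells containing a given cell. Hence whp all clusters of the periodic configuration are finite, and
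\begin{equation}\label{eq:peierls}
\sum_{\cB}|\cB|^{d+1}=o(1)\,V,
\end{equation}
where the sum is over the clusters modulo $L$.

The \emph{hull} of $\cB$ is obtained by adding the finite components of its complement. It has at most $|\cB|^d$ cells. Its outer boundary $\partial\cB$ consists of at most $2d|\cB|$ good cells, and is connected if diagonal steps are allowed \cite{DP96,Ti13}. Here we use $d\ge2$. Two hulls are either nested, or disjoint and not adjacent.

Call a cell \emph{regular} if it lies in no hull. The boundaries of the maximal hulls are regular, so the regular cells are connected by diagonal and nearest neighbour steps. Their sets $\cC_z$ therefore lie in a single component of $\tilde G$. By \eqref{eq:peierls}, regular cells have density $1-o(1)$. In a tiling by large fixed cubes $D$, Lemma \ref{lem:giant} (1) then shows that this component contains $\cC_D$ for all but a fraction $o(1)$ of the cubes. Since $Q_D\to Q$, the claim on the largest component follows.

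Write $\Pi\xi^1=\xi^1+\nabla u$, and let $h(v)=x_v^1+u_v$ on $\tilde G$. Then $h$ increases by $Ln_1$ under a shift by $Ln$, and its energy per period is $S_{11}$. Let $\tilde m=m$ on regular cells. On each maximal hull, let $\tilde m$ be constant and equal to the value of $m$ at one boundary cell, chosen periodically. Summing over the cells of one period, we have
\begin{equation}\label{eq:period}
\ell^{d-1}\sum_z\partial\tilde m_z=V,\qquad\sum_za_z^2\le3^dS_{11}/\rho .
\end{equation}
If $z$ and $z+\ell e_1$ are regular, then $|\partial\tilde m_z|\le C_0a_z$. For the other $z$ we apply \eqref{eq:good} along $\partial\cB$, and find that the sum of their $|\partial\tilde m_z|$ is at most
\[
C\sum_{\cB}|\cB|\sum_{z\in\partial\cB}a_z\le C\Big(\sum_\cB|\cB|^3\Big)^{1/2}(S_{11}/\rho)^{1/2}=o(1)\,(VS_{11}/\rho)^{1/2}.
\]

Given $\varepsilon>0$, choose $\gamma$ with $\int_{(0,1)^d}(1-\gamma^2)<\varepsilon$, and tile the torus by blocks of a large side $b$. Keep those blocks $B$ in which all cells are regular and the conclusion of Lemma \ref{lem:block} holds. Only a fraction $o(1)$ is discarded. Let $\chi$ be the sum of the translated weights of the blocks that are kept. Then $\sum_z(1-\chi(z))\le2\varepsilon V$ whp. By \eqref{eq:period}, the preceding bounds and the Cauchy--Schwarz inequality, whp
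\[
V=\sum_BI_B+\ell^{d-1}\sum_z(1-\chi(z))\,\partial\tilde m_z\le\big(\theta^{-1/2}+\varepsilon+C\sqrt\varepsilon\big)(VS_{11}/\rho)^{1/2},
\]
where $C$ does not depend on $\varepsilon$. Hence $S_{11}\ge(\theta-o(1))\rho V$.
\end{proof}

\section{Proof of Proposition \ref{prop:screen}}\label{sec:screen}

The function $U_A$ is bounded uniformly in $L$. Its Fourier coefficients are nonnegative, and its average is $\nu/(V\det A)$. Dropping all nonconstant modes gives
\begin{equation}\label{eq:lower}
\min H_A\ge\frac{\nu N^2}{2\rho V\det A}-\frac{NU_A(0)}{2\rho}=\Big(\frac\nu{2\det A}+o(1)\Big)\rho V .
\end{equation}
On the other hand, for every probability measure $\mathbf Q$,
\begin{equation}\label{eq:gibbs}
\min H_A\le-\log\mathbf E^0_{G,A}[e^{-H_A}]\le\cH(\mathbf Q|\mathbf P^0_{G,A})+\mathbf E_{\mathbf Q}[H_A].
\end{equation}

Let $0<\delta\le1$, let $\tilde p$ and $j$ be as in Lemma \ref{lem:spec} d), and let $q$ be a further polynomial. The field
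\[
u=-A\tilde p(\Delta)\nabla^*\xi+q(\Delta)\zeta+\sqrt\delta\,\zeta'
\]
is a local functional. Given $(x,G)$, let $\mathbf Q$ be the law of the configuration obtained from $Ax+u$ by translating each component by an independent uniform element of $\R^d/LA\Z^d$.

We first bound the entropy. With $\psi(t)=t-1-\log t$, the description of $\mathbf P^0_{G,A}$ in Section \ref{sec:outline} gives
\[
\cH(\mathbf Q|\mathbf P^0_{G,A})=\frac12\|A(j-\Pi\xi)\|^2+\frac d2\sum_{\lambda>0}\psi\big(\lambda(q(\lambda)^2+\delta)\big).
\]
The first term is at most $(C\delta+o(1))\rho V$, by \eqref{eq:gram} and Proposition \ref{prop:stiff}. By Lemma \ref{lem:spec} c), the sum divided by $\rho V$ converges to $\int\psi(t(q^2+\delta))\,\dd\mu$. This integral is continuous in $q\in L^2((1+t)\mu)$. Letting $q$ approximate $(t+\delta)^{-1/2}$, we can bring it arbitrarily close to
\[
\int\psi\Big(\frac t{t+\delta}+\delta t\Big)\,\mu(\dd t).
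\]
The last expression tends to zero with $\delta$ by dominated convergence, because $t+|\log t|$ is $\mu$-integrable. So for every $\varepsilon>0$ we can fix $\delta$ and $q$ such that $\cH(\mathbf Q|\mathbf P^0_{G,A})\le\varepsilon\rho V$ whp.

Now we bound the energy. For particles in different components, the mean of $U_A(y_v-y_w)$ under $\mathbf Q$ is $\nu/(V\det A)$. By Proposition \ref{prop:stiff}, these pairs contribute at most $(1-Q^2+o(1))\nu\rho V/(2\det A)$ to $\mathbf E_{\mathbf Q}[H_A]$. Pairs in a common component with fewer than $k$ particles contribute at most $CkN/\rho=o(1)\rho V$.

Let $\iota_v$ be the indicator that the component of $v$ has at least $k$ particles. Since $U\ge0$, the remaining pairs contribute at most $\EE[\Sigma|x,G]/2\rho$, where
\[
\Sigma=\sum_{v\in G}\sum_{w\in\tilde G}\iota_v\iota_w\,U\big(A(x_v-x_w)+u_v-u_w\big).
\]
Let $\Sigma_{\Lambda,\Lambda'}$ be the part of this sum that belongs to two unit cubes $\Lambda,\Lambda'$. By Lemma \ref{lem:LLN}, the measure $\rho^{-1}\sum_{x_v\in\Lambda}\delta_{(x_v,u_v,\iota_v)}$ converges weakly in probability. Its limit is the product of Lebesgue measure on $\Lambda$ and the law of $(u_o,\iota_o)$. With $o'$ the root of an independent tree, this gives
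\[
\rho^{-2}\Sigma_{\Lambda,\Lambda'}\to\int_\Lambda\int_{\Lambda'}\mathsf E\big[\iota_o\iota_{o'}U(A(x-x')+u_o-u_{o'})\big]\,\dd x'\,\dd x .
\]
The left side is at most $C(1+\dist(\Lambda,\Lambda'))^{-d-1}X_\Lambda X_{\Lambda'}$, where $X_\Lambda=\rho^{-1}\sum_{x_v\in\Lambda}(1+|u_v|)^{d+1}$ has bounded moments of all orders. The convergence thus holds in $L^1$ and may be summed over $\Lambda'$. By stationarity,
\[
\Sigma/\rho^2V\to\nu Q_k^2/\det A\quad\text{in }L^1,
\]
and the same is true for the conditional expectation. Altogether,
\[
\mathbf E_{\mathbf Q}[H_A]\le\frac\nu{2\det A}\big(1-Q^2+Q_k^2+o(1)\big)\rho V .
\]
Since $k$ and $\varepsilon$ are arbitrary, \eqref{eq:lower} and \eqref{eq:gibbs} prove the proposition. \qed

\section{Proof of Theorem \ref{thm:loc}}\label{sec:loc}

Let $(v,w)$ be the random pair from the theorem. Given $(x,G)$, its law is symmetric, and each of the two particles is uniformly distributed.

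\begin{lemma}\label{lem:pair}
For every $\varepsilon>0$ there is $\delta>0$ such that whp the following holds for all real functions $f$ with $\|\nabla f\|^2\le\delta\rho V$. Given $(x,G)$, the probability that $v$ and $w$ are connected and $|f(v)-f(w)|>\varepsilon$ is at most $\varepsilon$.
\end{lemma}

\begin{proof}
The probability that $v$ and $w$ lie in a common component with fewer than $k$ particles is at most $kV/N=o(1)$. For $\eta\le1$ this suffices, because then $Q_k\to0$.

For $\eta>1$, choose $k$ and a tiling by cubes $D$ such that $Q_D>0$ and $Q_k-Q_D\le\varepsilon/8$. All but a fraction $\sqrt\delta+o(1)$ of the cubes satisfy $\cE_D(f)\le\sqrt\delta\rho|D|$ and the conclusions of Lemma \ref{lem:giant} with $\varepsilon/16$. In each such cube, select the particles of $\cC_D$ whose value lies in the interval of that lemma. For small $\delta$ these intervals are shorter than $\varepsilon$. Moreover, at most a fraction $\varepsilon/2$ of all particles are neither selected nor in a component with fewer than $k$ elements. Since $v$ and $w$ lie in the same cube, the claim follows.
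\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Talagrand's inequality \cite{Ta96} bounds the squared Wasserstein distance to a standard Gaussian measure by twice the relative entropy. We apply it after subtracting the averages over the components. It gives a coupling of $y\sim\mathbf P_{G,A}$ and $y^0\sim\mathbf P^0_{G,A}$ under which the mean of $\|\nabla(y-y^0)\|^2$ is at most $2\cH(\mathbf P_{G,A}|\mathbf P^0_{G,A})$. By Theorem \ref{thm:screen} this is $o(1)\rho V$. Lemma \ref{lem:pair}, applied to each coordinate, shows that
\[
(y_v-y_w)-(y^0_v-y^0_w)\to0
\]
in probability on the event that $v$ and $w$ are connected. On that event, $y^0_v-y^0_w$ is Gaussian with covariance $R_G(v,w)I$. This proves the second assertion.

For the first one, let $\Gamma_s=(\Delta+s)^{-1}$ for $s>0$, and
\[
R_s=\Gamma_s(v,v)+\Gamma_s(w,w)-2\Gamma_s(v,w)\le R_G(v,w).
\]
Let $f$ be a centered Gaussian field with covariance $\Delta^{-1}-\Gamma_s$ on $(\ker\Delta)^\perp$. By Lemma \ref{lem:spec} b), the mean of $\|\nabla f\|^2$ is $\sum_{\lambda>0}s/(\lambda+s)\le CN\sqrt s$. If $v$ and $w$ are connected, then $f(v)-f(w)$ has variance $R_G(v,w)-R_s$. By Lemma \ref{lem:pair}, this variance is small in probability when $s$ is small.

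Suppose now that $v$ and $w$ are not connected. By Proposition \ref{prop:stiff}, one of their components has fewer than $k$ particles, outside an event of probability $2(Q_k-Q)+o(1)$. In that case $R_s\ge1/(sk)$. Taking $k$ large and then $s$ small, we conclude that $R_s$ approximates $R_G(v,w)$ in probability in the compact space $[0,\infty]$.

It remains to find the law of $R_s$. The rows of $\Gamma_s$ are nonnegative with sum $1/s$, so the conditional mean of $\Gamma_s(v,w)$ is at most $V/(sN)=o(1)$. Next, $\Gamma_s$ is the Green function of the random walk with generator $-\Delta$, killed at rate $s$. Let $\Gamma_{s,r}(v)$ be the diagonal Green function when the walk is also killed at graph distance $r$ from $v$. Started from a uniform particle, the walk makes on average $2M/(Ns)$ jumps before the exponential killing time. Hence $\Gamma_s(v,v)-\Gamma_{s,r}(v)$ is nonnegative, with conditional mean at most $2M/(Ns^2r)$.

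The quantity $\Gamma_{s,r}$ is a bounded local functional. By Lemma \ref{lem:LLN} for unit cubes, $(\Gamma_{s,r}(v),\Gamma_{s,r}(w))$ converges in distribution to two independent copies of $\Gamma_{s,r}(o)$. As $r\uparrow\infty$ and $s\downarrow0$, the latter increases to the expected total time that the walk on $T$ spends at $o$, which equals $R$.
\end{proof}

\end{document}
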